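\documentclass[11pt]{article}
\usepackage[hmargin=3cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cG{\mathcal G}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\def\Det{\mathrm{Det}}
\def\Log{\mathrm{Log}}
\def\ver{\mathrm{ver}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{On the reduction of the equivariant Tamagawa number conjecture to cyclic extensions}
\author{Claude}
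\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equivariant Tamagawa number conjecture for abelian extensions of number fields follows from the case of Galois groups $\Z/m\times\Z/n$, and that up to roots of unity it follows from the cyclic case. This holds at every prime not dividing the number of roots of unity in the top field. Under local conditions, we obtain similar reductions for arbitrary Galois extensions. The proof combines a logarithmic transfer congruence, an induction theorem for free pro-$p$ products, and Neukirch's theorem on embedding problems. We give an application to Chinburg's conjecture, and we show that functoriality alone cannot remove the roots of unity.
\end{abstract}

\tableofcontents

\section{Introduction}
Much of what is known about Artin $L$-functions comes from Brauer's induction theorem, which replaces an arbitrary Galois extension by cyclic ones. The same principle governs the classical conjectures on their special values. Stark's conjecture holds in general if it holds for cyclic extensions \cite{Tate}, and so does the strong Stark conjecture \cite{RW97}.

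The equivariant Tamagawa number conjecture of Burns and Flach \cite{BF} refines both. Given a motive and a Galois extension $L/K$ with group $G$, it predicts the vanishing of an element $T\Omega(L/K)$ in a relative $K_0$-group of $\Z[G]$. The cyclic subextensions of $L/K$ decide whether this element is rational and whether it has finite order \cite{Burns04}, but they do not detect its vanishing. For the vanishing, induction inside $G$ leads only to $\Q_p$-elementary subgroups \cite{GRW}, and these include all $p$-subgroups. Johnston and Nickel \cite{JN16} go further when the $p$-adic group ring has a special shape. None of these methods simplifies the problem when $G$ is a $p$-group, even an abelian one.

What the cyclic subextensions miss is a system of congruences between $L$-values. The basic one is the transfer congruence, which relates a field to a cyclic extension of degree $p$. Following Kato \cite{Kato}, Ritter and Weiss \cite{RW08} and Kakde \cite{Kakde} proved such congruences for totally real fields by means of Hilbert Eisenstein series. No comparable tool exists for non-critical values. This raises the question whether the full conjecture can be reduced to cyclic extensions, or at least to Galois groups with a bounded number of generators. A question of the same kind, on passing from the abelian main conjecture to the general one, is raised in the introduction of \cite{JN20}.

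Our answer is Theorem~\ref{thm:main}. It concerns the $p$-part of the conjecture, for a prime $p$ such that $L$ contains no primitive $p$-th root of unity. Suppose first that $L/K$ is abelian. If the conjecture holds for all cyclic extensions, then it holds for $L/K$ up to $p$-power roots of unity. If it holds for all extensions with group $\Z/m\times\Z/n$, then it holds for $L/K$ exactly. The first statement remains true for any $G$ when the decomposition groups have abelian Sylow $p$-subgroups, and the second when $p$ divides no ramification index. Finally, the conjecture for two-generator Galois groups implies it for any $L/K$, under a condition at the places above $p$ which is automatic when $p$ is unramified in $L$.

The cyclic extensions we use do not lie in $L$. They lie in its maximal pro-$p$ extension, where the transfer congruence ties them to $L/K$. The integral logarithm of Oliver and Taylor turns $T\Omega$ into a distribution on conjugacy classes. In a free pro-$p$ group, the transfer congruence expresses the mass of a class of primitive elements through cyclic quotients of open subgroups. Extracting $p$-th roots extends this to every element of infinite order. Neukirch's theorem \cite{Neukirch} then allows us to treat the Galois group as a free product of local groups. The idea of enlarging a Galois group to remove an obstruction has been used before in this subject, by Fukaya and Kato for $SK_1$ \cite{FK} and by Bullach, Burns, Daoud and Seo for Euler systems \cite{BBDS}.

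The theorem is a reduction, and the cyclic case itself remains open. We do not know whether the hypothesis on roots of unity in $L$, which excludes $p=2$, can be dropped. On the other hand, the distinction between one and two generators is sharp. We construct a family with the same functorial properties as $T\Omega$ which vanishes on every cyclic extension, but not on a given extension with group $(\Z/p^2)^2$.

The paper is arranged as follows. Section~\ref{s2} recalls the integral logarithm and derives the transfer congruence in the form we need. Section~\ref{s3} is group theoretic and contains the induction theorem. In Section~\ref{s4} we return to number fields and prove the main theorem. Section~\ref{s5} treats Tate motives, Chinburg's conjecture, and the example just mentioned.

\section{Determinants and the integral logarithm}\label{s2}
In this section, we translate the problem into one about distributions. Throughout the paper, $p$ is an odd prime and $\zeta_p$ is a primitive $p$-th root of unity. We write $k$ for a finite unramified extension of $\Q_p$, $\cO$ for its ring of integers, and $\sigma$ for its Frobenius automorphism. Homomorphisms of profinite groups are continuous, and $\langle g\rangle$ is the closed subgroup generated by $g$.

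\subsection{Relative $K$-groups}
For a profinite group $\cG$, let $R(\cG)$ be the ring of virtual $\overline\Q_p$-characters with open kernel. If $G$ is finite, each $x\in\mathrm{GL}_n(\cO[G])$ defines a homomorphism $\Det(x)\colon R(G)\to\C_p^\times$. These homomorphisms form a compact group $\cD_\cO(G)$, which equals $\Det(\cO[G]^\times)$. We use the standard identification
\begin{align}\label{eq:hom}
K_0(\Z_p[G],\C_p)=\Hom(R(G),\C_p^\times)/\cD_{\Z_p}(G).
\end{align}

A \emph{section} of $\cG$ is a finite quotient $Q$ of an open subgroup $U$. For a homomorphism $u\colon R(\cG)\to\C_p^\times$ and $\chi\in R(Q)$, put
\begin{align}
u_Q(\chi)=u(\Ind_U^{\cG}\chi).
\end{align}
When $\cG$ is finite, this operation carries $\cD_\cO(\cG)$ into $\cD_\cO(Q)$. On \eqref{eq:hom} it induces restriction followed by passage to the quotient.

For a finite $p$-group $P$, let $k[P^\natural]$ be the vector space on the conjugacy classes of $P$. Define $\Phi(\sum a_cc)=\sum\sigma(a_c)c^p$. For $x\in\cO[P]^\times$, let $\Log\,x\in k[P^\natural]$ be the element with $\chi(\Log\,x)=\log\Det(x)(\chi)$ for all $\chi$. The integral logarithm is $\Gamma(x)=(1-p^{-1}\Phi)\Log\,x$. We need three known results.

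\begin{theorem}\label{thm:known}
Let $P$ be a finite $p$-group and let $G$ be a finite group.
\begin{enumerate}
\item[\rm(1)] The image of $\Gamma$ consists of the elements $\sum a_cc$ with all $a_c\in\cO$ and $\prod c^{\mathrm{Tr}_{k/\Q_p}(a_c)}=1$ in $P^{\mathrm{ab}}$.
\item[\rm(2)] An element of $\cD_\cO(P)$ with values in $\mu_{p^\infty}$ equals $\Det(g)$ for some $g\in P$.
\item[\rm(3)] An element of $\cD_\cO(G)$ which commutes with $\Gal(\overline\Q_p/\Q_p)$ lies in $\cD_{\Z_p}(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first is Theorem~6.6 of \cite{Oliver}. The second is due to Wall \cite{Wall}; see also Chapter~7 of \cite{Oliver}. The third is Taylor's fixed point theorem \cite[Chapter~8]{Taylor}.
\end{proof}

\subsection{Compatible families}
We call a finite group \emph{bicyclic} if it is abelian and can be generated by two elements. The letter $\cC$ denotes one of three classes of finite groups: cyclic groups, bicyclic groups, or groups that can be generated by two elements. Each class contains the preceding one.

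\begin{definition}
A homomorphism $u\colon R(\cG)\to\C_p^\times$ is \emph{$\cC$-integral} over $\cO$ if $u_Q\in\cD_\cO(Q)$ for every section $Q$ which belongs to $\cC$. It is \emph{principal} if its values are units congruent to $1$ modulo the maximal ideal.
\end{definition}

By Brauer's theorem, a cyclic-integral $u$ takes values in $\overline\Z_p^\times$ and commutes with $\Gal(\overline\Q_p/k)$.

\begin{definition}
Let $\Omega$ be a Galois extension of a number field $K$. A \emph{compatible family} for $\Omega/K$ assigns an element
\[
\omega(E/F)\in K_0(\Z_p[\Gal(E/F)],\C_p)
\]
to each Galois extension $E/F$ of number fields with $K\subset F\subset E\subset\Omega$, compatibly with restriction to subgroups and passage to quotients. We say that $\omega$ \emph{vanishes on $\cC$} if $\omega(E/F)=0$ whenever $\Gal(E/F)$ belongs to $\cC$.
\end{definition}

Fix an isomorphism $\C\cong\C_p$. By Proposition~4.1 of \cite{BF}, the images $T\Omega_p(E/F)$ of the equivariant Tamagawa numbers of a motive over $K$ form a compatible family whenever they are defined. We use no other property of them until Section~\ref{s5}.

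\begin{lemma}\label{lem:rep}
Suppose that $\omega$ vanishes on $\cC$. There is a principal homomorphism $u$ on $R(\Gal(\Omega/K))$, $\cC$-integral over $\Z_p$, such that $u_{\Gal(E/F)}$ represents $\omega(E/F)$ for every $E/F$.
\end{lemma}
\begin{proof}
Let $G=\Gal(E/K)$ be a finite quotient, and let $u$ represent $\omega(E/K)$. Then $u$ is cyclic-integral. Let $\lambda$ be a linear character of a subgroup, and let $\lambda'$ be its part of order prime to $p$. Both factor through one cyclic section, so $u(\Ind\,\lambda)$ and $u(\Ind\,\lambda')$ are congruent.

The elements $\Ind(\lambda-\lambda')$ generate the kernel of the decomposition map \cite[\S1]{Deligne}. Indeed, Brauer's theorem reduces this to a nilpotent group $G'\times P$, where $P$ is the Sylow $p$-subgroup. There the kernel is spanned by the elements $\psi\otimes(\rho-\rho(1))$ with $\psi$ monomial, and $\rho-\rho(1)$ is an integral combination of elements $\Ind(\lambda-1)$.

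Hence the reduction of $u$ is a Frobenius-equivariant homomorphism from the Grothendieck group of $\overline\F_p[G]$-modules to $\overline\F_p^\times$. Every such homomorphism is the determinant of a unit in the semisimple quotient of $\F_p[G]$. Lifting this unit to $\Z_p[G]$ and dividing by it, we obtain a principal representative.

The principal representatives of $\omega(E/K)$ thus form a non-empty compact set. Any element of the inverse limit of these sets has the required properties.
\end{proof}

\subsection{The transfer congruence}\label{ss:transfer}
In this subsection, $\cG$ is a pro-$p$ group. A subset of an open subgroup $U$ is called \emph{$U$-stable} if it is open, closed, and invariant under conjugation by $U$. A distribution on $U$ is a finitely additive function on $U$-stable sets. An element lies outside its \emph{support} if it has a $U$-stable neighbourhood all of whose $U$-stable subsets have mass zero. By compactness, a $U$-stable set which avoids the support has mass zero.

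Let $u$ be a principal homomorphism on $R(\cG)$ which is cyclic-integral over $\cO$. For each open $U$, extend $\chi\mapsto\log u(\Ind_U^\cG\chi)$ to a linear form $\ell_U$ on locally constant class functions. It takes $\Z_p$-valued functions into $k$. For such a function $f$, put
\begin{align}
t_U(f)=\ell_U(f)-p^{-1}\sigma\ell_U(f\circ[p]),
\end{align}
where $[n]$ denotes the map $g\mapsto g^n$. We define the distribution $\delta_U$ by letting $\delta_U(X)$ be the class of $t_U(\mathbf 1_X)$ in $k/\cO$.

If $Q$ is a finite quotient of $U$ and $u_Q=\Det(x)$, then the image of $t_U$ on $Q$ is $\Gamma(x)$. In that case the image of $\delta_U$ on $Q$ is zero.

The following identity says that $t_V$ is a trace from $U$ plus a term carried by the transfer. It is the restriction formula of Oliver and Taylor \cite[Theorem~6.8]{Oliver} for index $p$.

\begin{lemma}\label{lem:transfer}
Let $V$ have index $p$ in $U$, and let $Y$ be $V$-stable. Put $Y'=\{g\in U\setminus V: g^p\in Y\}$. Then $Y'$ is $U$-stable, and
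\begin{align}\label{eq:transfer}
t_V(\mathbf 1_Y)=t_U\Big(\sum_{s\in U/V}\mathbf 1_{Y^s}\Big)+\sigma t_U(\mathbf 1_{Y'}).
\end{align}
\end{lemma}
\begin{proof}
If $g\notin V$, then $U=\langle g\rangle V$, so every conjugate of $g$ is a $V$-conjugate. This proves the first assertion. Put $f=\mathbf 1_Y$, so that the sum in \eqref{eq:transfer} is $\Ind_V^Uf$. Evaluating on $V$ and on its complement, we find
\[
(\Ind_V^Uf)\circ[p]=\Ind_V^U(f\circ[p])+p\,\mathbf 1_{Y'}.
\]
Since $\ell_V=\ell_U\circ\Ind_V^U$, it follows that $t_U(\Ind_V^Uf)=t_V(f)-\sigma\ell_U(\mathbf 1_{Y'})$. All $p$-th powers lie in $V$, so $\mathbf 1_{Y'}\circ[p]=0$ and $\ell_U(\mathbf 1_{Y'})=t_U(\mathbf 1_{Y'})$.
\end{proof}

\begin{definition}
A family of $k/\cO$-valued distributions $\delta_U$, one for each open subgroup $U$ of $\cG$, is \emph{coherent} if it satisfies the following conditions.
\begin{itemize}
\item[(Z)] For every homomorphism $\theta\colon U\to\Z/p^m$, each fibre of $\theta$ has mass zero.
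\item[(T)] Let $V$ have index $p$ in $U$. If $Y$ is $V$-stable and the $p$ sets $Y^s$, $s\in U/V$, are pairwise disjoint, then $\delta_V(Y)=\delta_U(\bigcup_sY^s)$.
\end{itemize}
\end{definition}

The family attached to $u$ is coherent. Condition (Z) holds because $u$ is cyclic-integral. In the situation of (T) the set $Y'$ is empty, since $g\in Y'$ would give $g^p\in Y\cap Y^g$.

\section{Distributions on free products}\label{s3}
In this section, we show that a coherent family on a free product of finite groups and a free group is supported on the elements of finite order. We then treat the tame local Galois group, and pass from $\delta$ back to $u$.

\subsection{Primitive elements}
The next proposition is the key step. Each time we descend to a subgroup of index $p$, we record the choice of a conjugate in one more digit of a cyclic character.

\begin{proposition}\label{prop:primitive}
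Let $\delta$ be a coherent family on a free pro-$p$ group $\cF$, and let $\theta\colon\cF\to\Z_p$ be a homomorphism. Then $\delta_\cF(X)=0$ for every $\cF$-stable set $X\subset\theta^{-1}(\Z_p^\times)$.
\end{proposition}
\begin{proof}
We prove the following claim. Let $U$ be open in $\cF$. Let $\pi\colon U\to G$ and $\theta\colon G\to\Z/p^m$ be surjections, where $m\ge1$ and $G$ is finite of exponent $p^m$. If $c$ is a conjugacy class of $G$ and $a=\theta(c)$ is a unit, then $\delta_U(\pi^{-1}(c))=0$.

The claim implies the proposition. Indeed, a non-empty $X$ comes from a finite quotient $G_0$, and we take for $G$ the image of $\cF$ in $G_0\times\Z/p^m$ with $m$ large.

We argue by induction on the order of $\ker\theta$. If the kernel is trivial, the claim is (Z). Otherwise an element of $c$ generates a proper subgroup of $G$, since its order is $p^m$. Hence there is a surjection $\eta\colon G\to\Z/p$ which is trivial on $c$. Put $V=\ker(\eta\pi)$.

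Let a generator of $\Z/p$ act on $\Z/p^{m+1}$ as multiplication by $1+p^m$. The group $U$ is free, so $(\theta\pi,\eta\pi)$ lifts along
\begin{align}
\Z/p^{m+1}\rtimes\Z/p\longrightarrow\Z/p^m\times\Z/p.
\end{align}
On $V$ the lift is a homomorphism $\theta'\colon V\to\Z/p^{m+1}$ satisfying
\[
\theta'\equiv\theta\pi\pmod{p^m},\qquad
\theta'(sxs^{-1})=(1+p^m)^{\eta\pi(s)}\theta'(x)\quad(s\in U,\ x\in V).
\]
Choose $a'\in\Z/p^{m+1}$ above $a$, and put $Y=\{x\in\pi^{-1}(c):\theta'(x)=a'\}$. As $a$ is a unit, the powers of $1+p^m$ permute its $p$ lifts simply transitively. Therefore $\pi^{-1}(c)$ is the disjoint union of the sets $Y^s$, and (T) gives
\[
\delta_U(\pi^{-1}(c))=\delta_V(Y).
\]

Let $G'$ be the image of $V$ in $G\times\Z/p^{m+1}$. It has exponent $p^{m+1}$, and $\theta'$ maps it onto $\Z/p^{m+1}$. The kernel of $\theta'$ on $G'$ embeds in $\ker\theta\cap\ker\eta$. This group has index $p$ in $\ker\theta$, because $\theta$ is surjective on $\ker\eta$. The set $Y$ is the inverse image of a union of classes of $G'$ on which $\theta'$ is a unit, so $\delta_V(Y)=0$ by induction.
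\end{proof}

\subsection{Elements of infinite order}
In this subsection, we consider a free pro-$p$ product
\begin{align}\label{eq:product}
\cG=D_1\amalg\dots\amalg D_d\amalg\cF,
\end{align}
where the $D_j$ are finite $p$-groups and $\cF$ is free of finite rank.

We recall its structure from \cite{HR} and \cite[\S9.1]{RZ}. An element of finite order is conjugate into some $D_j$. A non-trivial element of $D_j$ has its centralizer in $D_j$. By the Kurosh theorem, an open subgroup $U$ is the free product of a free group and of its intersections with suitable conjugates of the factors, and $U\cap\cF$ can be taken as one of these. In particular, a torsion-free open subgroup is free.

\begin{lemma}\label{lem:cent}
Every torsion-free closed subgroup $H$ of $\cG$ has $HN$ free for all sufficiently small open normal $N$. The centralizer of an element of infinite order is isomorphic to $\Z_p$. On a torsion-free subgroup, the maps $[p^n]$ are injective.
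\end{lemma}
\begin{proof}
The non-trivial elements of finite order form finitely many conjugacy classes. Their union is compact and misses $H$, so it misses $HN$ for small $N$. This gives the first assertion. The centralizer of an element of infinite order is torsion-free, so it is a closed subgroup of a free pro-$p$ group and is itself free. Its centre is non-trivial, so it is $\Z_p$. Finally, two $p^n$-th roots of an element of infinite order both lie in its centralizer, and hence are equal.
\end{proof}

\begin{theorem}\label{thm:support}
Let $\delta$ be a coherent family on the group \eqref{eq:product}. Every element in the support of $\delta_\cG$ has finite order. If the image of $\delta_\cG$ under each projection $\cG\to D_j$ is zero, then $\delta_\cG=0$.
\end{theorem}
\begin{proof}
We prove the following assertion by induction on $n$.
\begin{itemize}
\item[$(A_n)$] For every open $U$, each element of infinite order in the support of $\delta_U$ is a $p^n$-th power in $U$.
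\end{itemize}
Only the identity is a $p^n$-th power for every $n$, so this will prove the first statement. The assertion $(A_0)$ is trivial. Assume $(A_n)$.

\emph{Step 1: extracting roots.} Let $W$ be a torsion-free open subgroup, let $U$ be open in $W$, and let $X$ be $U$-stable. The images of $X$ and $U\setminus X$ under $[p^n]$ are disjoint compact sets. They remain disjoint in some finite quotient of $U$. Hence there is a $U$-stable set $\widetilde X$ with
\[
X=\{x\in U:x^{p^n}\in\widetilde X\}.
\]
Two choices of $\widetilde X$ differ by sets containing no $p^n$-th power, and such sets have mass zero by $(A_n)$. So $\delta'_U(X)=\delta_U(\widetilde X)$ defines a distribution on $U$.

We check that $\delta'$ is a coherent family on $W$. A homomorphism $U\to\Z/p^m$ lifts to some $\theta\colon U\to\Z_p$. For the fibre $X=\theta^{-1}(a+p^m\Z_p)$ we may take $\widetilde X=\theta^{-1}(p^na+p^{m+n}\Z_p)$, which gives (Z).

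Now let $V$ and $Y$ be as in (T). Choose an open normal subgroup $N$ of $U$ inside $V$, such that the images under $[p^n]$ of the sets $Y^s$ and of the complement of their union remain pairwise disjoint modulo $N$. Put $\widetilde Y=[p^n](Y)N$. The sets $\widetilde Y^s$ are pairwise disjoint, and their inverse images in $U$ under $[p^n]$ are the $Y^s$. Thus (T) for $\delta$ and $\widetilde Y$ gives (T) for $\delta'$ and $Y$.

By Proposition~\ref{prop:primitive} applied to $\delta'$, we conclude that
\begin{align}\label{eq:level}
\text{the support of $\delta_W$ avoids $\theta^{-1}(p^n\Z_p^\times)$ for every $\theta\colon W\to\Z_p$.}
\end{align}

\emph{Step 2: returning to $U$.} Let $U$ be any open subgroup. Let $g\in U$ have infinite order, and suppose that it is a $p^n$-th power in $U$ but not a $p^{n+1}$-th power. Then $g=h^{p^n}$, where $h$ generates the centralizer of $g$ in $U$. Choose a small open normal subgroup $N\subset U$ such that $h\notin N$ and $W=\langle h\rangle N$ is free. The cyclic quotient $W/N$ lifts to a homomorphism $\theta\colon W\to\Z_p$ with $\theta(h)$ a unit. By \eqref{eq:level}, $g$ is outside the support of $\delta_W$.

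Join $W$ to $U$ by a chain of subgroups, each of index $p$ in the next. Let $V\subset V'$ be one step, and suppose that $g$ is outside the support of $\delta_V$. The centralizer of $g$ in $V'$ lies in $V$, so the $V$-classes of the elements $g^s$, $s\in V'/V$, are distinct. Hence $g$ has a $V$-stable neighbourhood $Y$ which avoids the support of $\delta_V$ and whose $p$ conjugates are pairwise disjoint. For every $V'$-stable $X\subset\bigcup_sY^s$, condition (T) gives
\[
\delta_{V'}(X)=\delta_V(X\cap Y)=0.
\]
So $g$ is outside the support of $\delta_{V'}$. Going up the chain, we obtain $(A_{n+1})$.

\emph{Step 3: the finite factors.} We now know that $\delta_\cG$ is a sum of point masses on the finitely many classes of elements of finite order. Let $1\ne x\in D_j$. Among these classes, only that of $x$ projects to the class of $x$ in $D_j$. Under the hypothesis of the second statement, its mass is therefore zero. The total mass is zero by (Z), so the identity has mass zero as well.
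\end{proof}

\subsection{The tame local group}
By a \emph{tame group} we mean a group $T=\langle\tau\rangle\rtimes\langle\gamma\rangle\cong\Z_p\rtimes\Z_p$ in which $\gamma\tau\gamma^{-1}=\tau^c$, with $c\in1+p\Z_p$ and $c\ne1$.

\begin{proposition}\label{prop:tame}
Let $T$ be a tame group, and let $u$ be a principal cyclic-integral homomorphism on $R(T)$. Then the image of $\delta_T$ on $T^{\mathrm{ab}}$ is zero.
\end{proposition}
\begin{proof}
Let $q$ be the exact power of $p$ dividing $c-1$. Put $\theta(\tau^x\gamma^y)=y$ and $\eta(\tau^x\gamma^y)=x\bmod q$. Then $(\theta,\eta)$ identifies $T^{\mathrm{ab}}$ with $\Z_p\times\Z/q$, and
\begin{align}\label{eq:conj}
\tau g\tau^{-1}=\tau^{1-c^{\theta(g)}}g\qquad(g\in T).
\end{align}

We first show that the support of $\delta_T$ avoids $\theta^{-1}(\Z_p^\times)$. By \eqref{eq:conj}, the class of an element $g$ of this set is $\langle\tau^q\rangle g$. So it suffices to consider a fibre $X$ of $T\to T^{\mathrm{ab}}/p^m$ inside this set, with $p^m\ge q$. Any element of $X$ can serve as $\gamma$, so we may assume $\gamma\in X$.

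On $V=\ker\eta$, consider the homomorphism
\[
\Theta\colon V\to\Z/p^mq,\qquad\Theta(\tau^{qx}\gamma^y)=y+p^mx.
\]
The set $X$ is defined in $V$ by $\Theta\equiv1\pmod{p^m}$. On $X$, conjugation by $\tau$ adds $p^m(1-c)/q$ to $\Theta$. Hence $X$ is the disjoint union of the $q$ conjugates of $\Theta^{-1}(1)$. Repeated use of (T), followed by (Z), gives $\delta_T(X)=\delta_V(\Theta^{-1}(1))=0$.

Next let $n\ge1$, and let $X\subset\theta^{-1}(p^n\Z_p^\times)$ be $T$-stable. The groups $T_j=\theta^{-1}(p^j\Z_p)$ are tame, so the support of $\delta_{T_j}$ lies in $T_{j+1}$. For $j<n$, Lemma~\ref{lem:transfer} therefore gives $\delta_{T_{j+1}}(X)=p\,\delta_{T_j}(X)$. Thus
\[
p^n\delta_T(X)=\delta_{T_n}(X)=0.
\]
Consequently, the image of $\delta_T$ on $T^{\mathrm{ab}}$, restricted to $p^n\Z_p^\times\times\Z/q$, can be viewed as an element $\nu$ of $(\cO/p^n)[[T^{\mathrm{ab}}]]$. For $m>n$ this subset is a union of fibres of $\theta+p^m\eta\colon T^{\mathrm{ab}}\to\Z/p^mq$. By (Z), the image of $\nu$ under this map is zero.

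Suppose $\nu\ne0$. Divide it by the largest possible power of $p$ and reduce modulo $p$. With $S=\gamma-1$, the result has the form
\[
\sum_{i_0\le i<q}y_i(S)(\tau-1)^i,\qquad y_i\in(\cO/p)[[S]],\quad y_{i_0}\ne0.
\]
Its image under $\theta+p^m\eta$ is $\sum y_i(S)S^{ip^m}$ modulo $S^{p^mq}$. This is non-zero once $p^m$ exceeds the order of vanishing of $y_{i_0}$, a contradiction.

The image of $\delta_T$ on $T^{\mathrm{ab}}$ is therefore supported on $\{0\}\times\Z/q$. Applying (Z) to $\eta$ shows that it is zero.
\end{proof}

\subsection{Roots of unity}
The logarithm does not see roots of unity. In this subsection, we show that nothing else is lost, and we give conditions under which they can be recovered.

\begin{proposition}\label{prop:roots}
Let $\cG$ be a pro-$p$ group. Let $u$ be principal and cyclic-integral over $\cO$, and suppose $\delta_\cG=0$. There is a homomorphism $w\colon R(\cG)\to\mu_{p^\infty}$ such that $(u/w)_Q\in\cD_\cO(Q)$ for every finite quotient $Q$ of $\cG$. One can take $w=1$ in each of the following cases.
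\begin{enumerate}
\item[\rm(i)] $\cG$ is abelian and $u$ is bicyclic-integral.
\item[\rm(ii)] $\cG$ is free and $u$ is bicyclic-integral.
\item[\rm(iii)] $\cG$ has the form \eqref{eq:product} with $\cF$ of rank at least two, and $u$ is integral for the class of two-generator groups.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ell$ and $t=(1-p^{-1}\Phi)\ell$ be the images of $\ell_\cG$ and $t_\cG$ in $k[Q^\natural]$. By assumption $t$ has coefficients in $\cO$. The element of $Q^{\mathrm{ab}}$ attached to $t$ in Theorem~\ref{thm:known}(1) is trivial, because it is trivial in every cyclic quotient. So $t=\Gamma(x)$ for some $x$. After multiplying $x$ by a root of unity in $\cO$, we may assume that $\Det(x)$ is principal.

The map $1-p^{-1}\Phi$ is injective. Indeed, a high power of $\Phi$ has image in $k\cdot1$, so the kernel lies in $k\cdot1$, and $\sigma(a)=pa$ forces $a=0$. Hence $\ell=\Log\,x$, and $u_Q/\Det(x)$ takes values in $\mu_{p^\infty}$. For each $Q$ the possible functions of this kind form a non-empty finite set. We take $w$ in the inverse limit of these sets. It is $\cC$-integral whenever $u$ is.

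In the three listed cases we show that $w=\Det(g)$ for some $g\in\cG$, which suffices. Any two linear characters of an open subgroup $U$ factor through a common bicyclic quotient. By Theorem~\ref{thm:known}(2), the function $\lambda\mapsto w(\Ind_U^\cG\lambda)$ is therefore multiplicative. So there is $g_U\in U^{\mathrm{ab}}$ with
\[
w(\Ind_U^\cG\lambda)=\lambda(g_U)
\]
for all linear $\lambda$. This settles (i). In the other two cases we prove that
\begin{align}\label{eq:ver}
g_V=\ver(g_U)\qquad\text{whenever }[U:V]=p,
\end{align}
where $\ver$ is the transfer. Granting this, each $g_U$ is the transfer of $g_\cG$. As $p$ is odd, $\det\Ind\,\lambda=\lambda\circ\ver$. So $w$ and $\Det(g_\cG)$ agree on monomial characters, and hence everywhere.

Consider (ii), and put $z=g_V\ver(g_U)^{-1}$. It is fixed by $U/V$. If $\lambda$ is a linear character of $U$ and $\eta$ runs over the characters of $U/V$, then
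\[
\lambda(g_V)=\prod_\eta(\lambda\eta)(g_U)=\lambda(g_U)^p=\lambda(\ver\,g_U).
\]
So $z$ has trivial image in $U^{\mathrm{ab}}$. The transfer of that image is $\prod_sz^s=z^p$. Since $V^{\mathrm{ab}}$ is torsion-free, $z=1$.

Consider (iii). Let $\lambda$ be a linear character of $V$, and suppose that the image $Q$ of $U$ under $\Ind_V^U\lambda$ has two generators. Then $w_Q$ is the determinant of an element of $Q$, whose class in $Q^{\mathrm{ab}}$ is that of $g_U$. Hence $\lambda(g_V)=\lambda(\ver\,g_U)$. It remains to see that such characters generate the character group of $V$.

The group $U$ has a free factor which is free of rank at least two. So we can write $U=\langle x\rangle\amalg U_0$ with $x\in V$ of infinite order. Map $U$ onto the wreath product $\Z/p^{n+1}\wr(U/V)$ by sending $x$ to the first basis vector and $U_0$ onto $U/V$. The first coordinate gives a character $\lambda_0$ of $V$. Let $\lambda$ be any character of $V$ of order dividing $p^n$. By Nakayama's lemma, the $p$ conjugates of $\lambda\lambda_0$ map $V$ onto $(\Z/p^{n+1})^p$. Thus both $\Ind_V^U(\lambda\lambda_0)$ and $\Ind_V^U\lambda_0$ have images with two generators, and \eqref{eq:ver} follows.
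\end{proof}

\section{Reduction to cyclic extensions}\label{s4}
In this section, we transport the results of Section~\ref{s3} to number fields.

\subsection{Lifting to a free product}
We introduce three conditions on a finite Galois extension $L/K$.
\begin{itemize}
\item[(R)] The field $L$ does not contain $\zeta_p$.
\item[(D)] For every finite place $v$ of $L$ with $\zeta_p\in L_v$, the decomposition group at $v$ has abelian Sylow $p$-subgroups.
\item[(D$_p$)] The requirement in (D) holds for the places $v$ above $p$.
\end{itemize}
These conditions pass to Galois subextensions. For a field $F$, write $G_F$ for its absolute Galois group and $G_F(p)$ for the maximal pro-$p$ quotient. Condition (R) enters only through the following special case of the main theorem of \cite{Neukirch}; see also \cite[Theorem~9.5.5]{NSW}.

\begin{theorem}[Neukirch]\label{thm:neukirch}
Let $E/F$ be a Galois extension of number fields with group $P$ and with $\zeta_p\notin E$. Let $Q\to P$ be a surjection of finite $p$-groups. If $G_{F_v}\to P$ lifts to $Q$ for every place $v$ of $F$, then $G_F\to P$ lifts to a surjection $G_F\to Q$.
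\end{theorem}

\begin{proposition}\label{prop:lift}
Let $E/F$ satisfy {\rm(R)} and {\rm(D$_p$)}, and suppose that $P=\Gal(E/F)$ is a $p$-group. Let $u$ be a principal homomorphism on $R(G_F(p))$ which is $\cC$-integral over $\cO$. Then there are a surjection
\[
\widetilde\cG=T_1\amalg\dots\amalg T_d\amalg\cF\longrightarrow P
\]
and a principal $\cC$-integral homomorphism $\widetilde u$ on $R(\widetilde\cG)$ with $\widetilde u_P=u_P$. Here $\cF$ is free of finite rank at least two. Each $T_j$ is a tame group, which maps into the decomposition group of a ramified place $v$ with $\zeta_p\in F_v$.
\end{proposition}
\begin{proof}
Choose $\cF$ with a surjection onto $P$. We choose the $T_j$ so that every local homomorphism $G_{F_v}\to P$ lifts to $\widetilde\cG$. For the structure of the groups $G_{F_v}(p)$, see \cite[\S3.9 and \S7.5]{NSW}.

If $v$ is infinite, the local homomorphism is trivial. If $v$ is unramified in $E$, or if $\zeta_p\notin F_v$, it factors through a free pro-$p$ group and so lifts to $\cF$. Finitely many places remain. At such a place $v\nmid p$, the group $G_{F_v}(p)$ is tame, and we take it as one of the factors.

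At a remaining place $v\mid p$, the group $G_{F_v}(p)$ is a Demushkin group. As $p$ is odd, it is determined by its rank $2e$ and the order $q\ge p$ of the torsion subgroup of its abelianization. Put $q'=q|P|$. The pro-$p$ group with generators $x_1,y_1,\dots,x_e,y_e$ and the single relation
\begin{align}\label{eq:demushkin}
x_1^{q}[x_1,y_1]\cdot x_2^{q'}[x_2,y_2]\cdots x_e^{q'}[x_e,y_e]=1
\end{align}
is a Demushkin group with the same invariants, so it is isomorphic to $G_{F_v}(p)$. By (D$_p$), its image in $P$ is abelian. Hence the last $e-1$ words $x_i^{q'}[x_i,y_i]$ map to $1$, and then so does the first. Each of these words defines a tame group on two generators. The local homomorphism factors through the free product of these $e$ tame groups, and we add them to the list of factors.

Let $N$ be an open normal subgroup of $\widetilde\cG$ which maps trivially to $P$. Let $\Sigma_N$ be the set of principal $\cC$-integral homomorphisms on $R(\widetilde\cG/N)$ which restrict to $u_P$. Their values lie in a fixed finite extension of $k$, and the conditions are closed, so $\Sigma_N$ is compact. By Theorem~\ref{thm:neukirch}, $\widetilde\cG/N$ is a quotient of $G_F(p)$ compatibly with the maps to $P$. Restricting $u$ to the characters of this quotient gives an element of $\Sigma_N$. Hence the inverse limit of the sets $\Sigma_N$ is non-empty, and we take $\widetilde u$ in it.
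\end{proof}

\subsection{Proof of the main theorem}
We say that an element of $K_0(\Z_p[G],\C_p)$ \emph{vanishes up to roots of unity} if, for some unramified $\cO$, it is represented in \eqref{eq:hom} by an element of
\[
\cD_\cO(G)\cdot\Hom(R(G),\mu_{p^\infty}).
\]

\begin{theorem}\label{thm:main}
Let $L/K$ be a finite Galois extension of number fields with group $G$, satisfying {\rm(R)}. Let $\Omega$ be the maximal pro-$p$ extension of $L$, and let $\omega$ be a compatible family for $\Omega/K$.
\begin{enumerate}
\item[\rm(a)] Suppose that $\omega$ vanishes on cyclic groups and that {\rm(D)} holds. Then $\omega(L/K)$ vanishes up to roots of unity. If $G$ is a $p$-group, one can take $\cO=\Z_p$.
\item[\rm(b)] Suppose that $\omega$ vanishes on bicyclic groups. If $G$ has abelian Sylow $p$-subgroups, or if $p$ divides no ramification index of $L/K$, then $\omega(L/K)=0$.
\item[\rm(c)] Suppose that $\omega$ vanishes on two-generator groups and that {\rm(D$_p$)} holds. Then $\omega(L/K)=0$.
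\end{enumerate}
\end{theorem}
\begin{proof}
Either hypothesis in (b) implies (D), so (D$_p$) holds in all cases. Let $\cC$ be the class on which $\omega$ vanishes, and let $u$ be given by Lemma~\ref{lem:rep}. Let $k$ be generated over $\Q_p$ by the roots of unity whose order divides $|G|$ and is prime to $p$.

We first treat a $p$-elementary subgroup $H=C\times P$ of $G$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. Put $F=L^H$ and $E=L^C$, so that $\Gal(E/F)=P$. The group $G_F(p)$ is a quotient of $\Gal(\Omega/F)$. For a character $\psi\colon C\to\cO^\times$ and $\chi\in R(G_F(p))$, define
\begin{align}
u^\psi(\chi)=u\big(\Ind_{\Gal(\Omega/F)}^{\Gal(\Omega/K)}(\psi\chi)\big).
\end{align}
If a $p$-group $Q$ belongs to $\cC$, then so does $C'\times Q$ for every cyclic $C'$ of order prime to $p$. Applying $\psi$ to the corresponding units of $\Z_p[C'\times Q]$, we see that $u^\psi$ is $\cC$-integral over $\cO$.

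Apply Proposition~\ref{prop:lift} to $u^\psi$, and let $D_j$ be the image of $T_j$ in $P$. The map $\widetilde\cG\to P$ factors through
\[
\cG=D_1\amalg\dots\amalg D_d\amalg\cF.
\]
Restrict $\widetilde u$ to $R(\cG)$, and let $\delta$ be the associated coherent family. We claim that the image of $\delta_\cG$ on each $D_j$ is zero. In case (a), $D_j$ is abelian by (D). The claim then follows from Proposition~\ref{prop:tame}, applied to the quotient $T_j$ of $\widetilde\cG$. In cases (b) and (c), the claim holds because $D_j$ belongs to $\cC$. By Theorem~\ref{thm:support}, we conclude that $\delta_\cG=0$.

Proposition~\ref{prop:roots} now shows that
\[
u^\psi_P\in\cD_\cO(P)\cdot\Hom(R(P),\mu_{p^\infty}).
\]
In cases (b) and (c) the second factor is not needed. If $P$ is abelian, we apply part (i) of that proposition to $P$. If $p$ divides no ramification index, then $E/F$ is unramified, so $d=0$ and part (ii) applies to $\cG$. In case (c) we apply part (iii).

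Since $\cO[H]=\prod_\psi\cO[P]$, we obtain
\begin{align}\label{eq:elementary}
u_H=\Det(x_H)\,w_H
\end{align}
with $x_H\in\cO[H]^\times$ and $w_H\in\Hom(R(H),\mu_{p^\infty})$. In cases (b) and (c) we have $w_H=1$. If $G$ is a $p$-group, then $k=\Q_p$, and taking $H=G$ finishes the proof.

In general we use the induction theorem of Witt and Berman \cite[\S12.6]{Serre}. By the choice of $k$, it gives an integer $n$ prime to $p$ and an identity
\[
n=\sum_H\Ind_H^G\varphi_H.
\]
Here $H$ runs over $p$-elementary subgroups, and $\varphi_H$ is a difference of characters of $\cO[H]$-lattices. For $\chi\in R(G)$, it follows that
\begin{align}\label{eq:induction}
u_G(\chi)^n=\prod_Hu_H(\varphi_H\cdot\chi|_H).
\end{align}
Let $\rho\colon H\to\mathrm{GL}_m(\cO)$ have character $\varphi$. The ring homomorphism $\cO[H]\to M_m(\cO[G])$ given by $h\mapsto\rho(h)h$ sends $x_H$ to a matrix whose determinant at $\chi$ is $\Det(x_H)(\varphi\cdot\chi|_H)$. So \eqref{eq:elementary} and \eqref{eq:induction} show that $u_G^n$ is a principal element of $\cD_\cO(G)$ times a function with values in $\mu_{p^\infty}$. The latter is trivial in cases (b) and (c).

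The principal elements of $\cD_\cO(G)$ form a pro-$p$ group, so we may extract $n$-th roots. The same statement therefore holds for $u_G$, which proves (a). In cases (b) and (c) we have $u_G\in\cD_\cO(G)$, and $u_G$ commutes with $\Gal(\overline\Q_p/\Q_p)$. Theorem~\ref{thm:known}(3) gives $u_G\in\cD_{\Z_p}(G)$, that is, $\omega(L/K)=0$.
\end{proof}

\begin{remark}\label{rmk:conditions}
The conditions hold in many situations. Every abelian extension satisfies (D). Both (R) and (D$_p$) hold if $p$ is unramified in $L/\Q$. If $L$ is totally real, then (R) holds for every odd $p$. In that case $\Omega$ is totally real as well, so the hypothesis on $\omega$ concerns only totally real fields.
\end{remark}

\section{Applications to Tate motives}\label{s5}
This section has two purposes. We spell out the main theorem for the leading terms of Artin $L$-functions, and we show that part (a) cannot be improved by formal arguments.

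\subsection{Abelian extensions}
Fix an integer $r\le0$. For a Galois extension $E/F$, let $T\Omega(E/F,r)$ be the equivariant Tamagawa number of $h^0(\mathrm{Spec}\,E)(r)$. It is defined unconditionally. Let $T\Omega_p(E/F,r)$ be its image in $K_0(\Z_p[\Gal(E/F)],\C_p)$.

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}
\item[\rm(1)] $T\Omega_p(L/K,r)=0$ for every abelian extension $L/K$ with $\zeta_p\notin L$.
\item[\rm(2)] $T\Omega_p(L/K,r)=0$ for every bicyclic extension $L/K$ with $\zeta_p\notin L$.
\end{enumerate}
They remain equivalent if, in both, $L$ is required to be totally real.
\end{corollary}
\begin{proof}
If $L$ does not contain $\zeta_p$, then neither does its maximal pro-$p$ extension. Apply Theorem~\ref{thm:main}(b) and Remark~\ref{rmk:conditions}.
\end{proof}

\begin{remark}
For $r=0$, the conjecture for an abelian extension implies the Rubin--Stark conjecture and Gross's refined class number formula \cite{Burns07}. The corollary shows that, away from the roots of unity, this common source of congruences has to be established only for groups of rank at most two.
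\end{remark}

\subsection{Chinburg's conjecture}
Chinburg \cite{Chinburg} attached to the $S$-units of $L$ a class $\Omega(L/K,3)$ in the locally free class group of $\Z[G]$. For $G$ of odd order, he conjectured that it vanishes. This class does not see the roots of unity in Theorem~\ref{thm:main}(a), so cyclic extensions suffice.

\begin{corollary}
Suppose that $T\Omega(E/F,0)=0$ for every cyclic extension $E/F$ of $p$-power degree. Let $L/K$ be a Galois extension of $p$-power degree with $\zeta_p\notin K$, all of whose decomposition groups are abelian. Then $\Omega(L/K,3)=0$.
\end{corollary}
\begin{proof}
By Brauer induction, the strong Stark conjecture holds for the characters of $G$. By \cite[Theorem~2.2.4]{Burns01}, $T\Omega(L/K,0)$ is then a torsion element of
\[
K_0(\Z[G],\Q)=\bigoplus_lK_0(\Z_l[G],\Q_l).
\]
For $l\ne p$ the summand is torsion-free, so only the $p$-component can be non-zero. By Theorem~\ref{thm:main}(a), it is represented by a function $w\colon R(G)\to\mu_{p^\infty}$ which commutes with $\Gal(\overline\Q_p/\Q_p)$.

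The groups $\Gal(\Q_p(\mu_{p^\infty})/\Q_p)$ and $\Gal(\Q(\mu_{p^\infty})/\Q)$ coincide. So $w$ is an element of finite order in the centre of $\Q[G]$, and it defines the zero class at every $l\ne p$. It is a reduced norm from $\Q[G]$, because $G$ has odd order. Hence $T\Omega(L/K,0)$ lies in the image of $K_1(\Q[G])$, and its image in the class group is zero. By \cite{Burns01}, the vanishing of this image is equivalent to Chinburg's conjecture for $L/K$.
\end{proof}

\subsection{A family invisible to cyclic extensions}
In this subsection, we show that ``bicyclic'' cannot be replaced by ``cyclic'' in Theorem~\ref{thm:main}(b), even if all cyclic extensions above $K$ are allowed.

\begin{proposition}
Let $L/K$ have Galois group $A\cong(\Z/p^2)^2$. There is a compatible family $\omega$ for $\overline K/K$ which vanishes on cyclic groups and has $\omega(L/K)\ne0$.
\end{proposition}
\begin{proof}
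For $(x,y)\in\mu_{p^\infty}^2$, put $h(x,y)=x$ if the cyclic group generated by $(x,y)$ contains $\mu_p\times1$, and put $h(x,y)=1$ otherwise. Then $h(z^n)=h(z)^n$ for all $z$ and $n$.

Let $\mathcal P$ be a Sylow pro-$p$ subgroup of $G_K$. It surjects onto $A$. Let $\lambda_1,\lambda_2$ be a basis of the characters of $A$, and let $\zeta$ be a root of unity of order $p^2$. Since $\mu_{p^\infty}^2$ is divisible, there is a homomorphism from the linear characters of $\mathcal P$ to $\mu_{p^\infty}^2$ with $\lambda_1\mapsto(\zeta,1)$ and $\lambda_2\mapsto(1,\zeta)$. Through it we regard $h$ as a function on linear characters. Define a homomorphism $w$ on $R(\mathcal P)$ by
\[
w(\rho)=h\big((\det\rho)^p\big)\qquad\text{for irreducible }\rho.
\]

We claim that the same formula holds for $\Ind_V^{\mathcal P}\rho$, whenever $\rho$ is an irreducible character of an open subgroup $V$. We argue by induction on the index. Choose $U$ containing $V$ with index $p$. If $\Ind_V^U\rho$ is irreducible, the induction hypothesis applies directly. Otherwise it equals $\sum_\eta\rho'\eta$, with $\rho'$ irreducible and $\eta$ running over the characters of $U/V$. Put $\lambda=\det\Ind_U^{\mathcal P}\rho'$. The determinant of each $\Ind_U^{\mathcal P}(\rho'\eta)$ has $p$-th power $\lambda^p$. So both sides of the claimed formula equal $h(\lambda^{p^2})$.

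In particular, for a linear character $\lambda$ of $V$ we have
\[
w(\Ind_V^{\mathcal P}\lambda)=h(\lambda\circ\ver)^p.
\]
Define $u$ on $R(G_K)$ by $u(\chi)=w(\chi|_{\mathcal P})$, and let $\omega$ be the compatible family which it represents. By Mackey's formula, $u(\Ind\,\lambda^n)=u(\Ind\,\lambda)^n$ for every linear character $\lambda$ of an open subgroup of $G_K$ and every $n$. On a cyclic section, $u$ is therefore evaluation at a group element. So $\omega$ vanishes on cyclic groups.

Finally, $u(\lambda_1)=\zeta^p$, whereas $u(\lambda_2)=u(\lambda_1\lambda_2)=1$. Thus $u_A$ is not evaluation at an element of $A$. By Theorem~\ref{thm:known}(2), $\omega(L/K)\ne0$.
\end{proof}

\end{document}
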